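\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sH}{\mathsf H}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}

\newcommand{\G}{\Gamma}
\newcommand{\w}{\omega}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\sm}{\mathrm{sm}}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\GL{\operatorname{GL}}
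\newcommand\Gr{\operatorname{Gr}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Split Locus]{The Split Locus of a Variation of Real Mixed Hodge Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The split locus of a variation of real mixed Hodge structure consists of the points whose fiber is a direct sum of Hodge structures. Hain gave a condition on the monodromy of a unipotent biextension under which this locus is nowhere dense. We compute its codimension for every admissible variation, with no restriction on the weights or the monodromy and without assuming a lattice. Away from a proper real algebraic subset, the split locus is empty or a submanifold of real codimension $\sum_{p,q<0}h^{p,q}(\g)$, where $\g$ is the monodromy Lie algebra. We also give a formula for the dimension of each exceptional component. These components come from complex subvarieties and from real structures on quotients of the period mapping.
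\end{abstract}

\maketitle

\section{Introduction}

A real mixed Hodge structure (MHS) is {\em split} when it is a direct sum of real Hodge structures. The {\em split locus} of a variation $\bV$ of real MHS over a complex manifold $X$ is
$$
\Sigma = \{x\in X : V_x \text{ is split}\}.
$$
It is a real analytic subvariety of $X$. Hain \cite{hain:periods} studied it when $X$ is quasi-projective and $\bV$ is a unipotent biextension, that is, an admissible variation whose weight graded quotients are constant and have weights $0$, $-1$ and $-2$. His main theorem gives a condition on the monodromy under which $\Sigma$ is nowhere dense. He applied it in \cite{hain:ceresa} to the normal function of the Ceresa cycle.

Here we allow arbitrary weights and monodromy, and we determine the codimension of $\Sigma$. Suppose that $\bV$ is admissible. The Lie algebra $\g_x$ of the Zariski closure of its monodromy group is a sub MHS of $\End V_x$ whose Hodge numbers do not depend on $x$. Set
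$$
r(\bV) = \sum_{p<0,\ q<0} h^{p,q}(\g).
$$

\begin{bigtheorem}
\label{thm:main}
Suppose that $\bV$ is an admissible variation of real MHS over a quasi-projective manifold $X$. Set $r=r(\bV)$.
\begin{enumerate}

\item If $r=0$, then all fibers of $\bV$ are isomorphic, so that $\Sigma$ is empty or equal to $X$.

\item If $r>0$, then $\Sigma$ is nowhere dense. There is a proper real algebraic subset $R$ of $X$ such that $\Sigma-R$ is either empty or a real analytic submanifold of real codimension exactly $r$. Its normal space at $x$ is $\Ext^1_\MHS(\R,\g_x)$.

\end{enumerate}
\end{bigtheorem}

In particular, the general fiber splits if and only if one fiber splits and $r=0$. The second statement is sharp, even for unipotent biextensions. For all $0<r<2\dim_\C X$ there are examples in which $\Sigma$ lies in no proper real algebraic subset. For all $r>0$ there are examples in which $\Sigma$ has codimension one, so $R$ cannot be omitted. Nor can $\g$ decide whether $\Sigma$ is empty, since adding a constant non-split summand to $\bV$ does not change $\g$.

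For a unipotent biextension $r=h^{-1,-1}(\g)$, and the assertion that $\Sigma$ is nowhere dense when this is positive is what the argument of \cite{hain:periods} proves. The hypothesis stated in \cite[Thm.~1]{hain:periods} amounts to $\Gr^W_{-2}\g\neq 0$. The two conditions agree when $\Gr^W_{-2}\bV$ has type $(-1,-1)$. In general the stronger one is needed: Example~\ref{ex:nonabelian} has non-abelian monodromy and all of its fibers split.

Our second result describes the components of $\Sigma$ that lie in $R$ as well. A {\em sheet} of $\Sigma$ is a connected real analytic submanifold of $X$ that is open in $\Sigma$. The union of the sheets is dense in $\Sigma$. If $\q$ is a split MHS, write $L(\q)$ for the real points of $\bigoplus_{p,q<0}\q^{p,q}$. If $\q$ is also a Lie algebra, a {\em Frobenius} of $\q$ is a real Lie algebra automorphism $\sigma$ with $\sigma^2=1$ that takes each $\q^{p,q}$ to $\q^{q,p}$.

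\begin{bigtheorem}
\label{thm:sheets}
With $\bV$ and $X$ as above, suppose that $S$ is a sheet of $\Sigma$ with complex Zariski closure $Y$ and real Zariski closure $Z$. At a general point $x$ of $S$, the monodromy Lie algebra of $\bV|_{Y^\sm}$ has a quotient $\q$, as a Lie algebra and as a MHS, with a Frobenius $\sigma$ such that:
\begin{enumerate}

\item Near $x$, the period mapping associated to $\q$ is a holomorphic submersion, with algebraic fibers, from $Y$ onto a complex manifold $M$. The Frobenius induces an antiholomorphic involution of $M$, and $Z$ is the inverse image of its fixed locus.

\item The real codimension of $S$ in $Y$ is
$$
r(\bV|_{Y^\sm}) + \dim_\C M - \dim_\R L(\q)^\sigma.
$$

\end{enumerate}
The conditions $\q=0$, $\dim M=0$ and $Z=Y$ are equivalent. Only finitely many pairs $(Y,Z)$ occur.
\end{bigtheorem}

The next statements involve no exceptional set. The last one concerns the canonical biextensions, on which the proof in \cite{hain:periods} is based.

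\begin{bigcorollary}
\label{cor:main}
With the notation of Theorem~\ref{thm:main}:
\begin{enumerate}

\item If $r\ge 2\dim_\C X>0$, or if $h^{p,q}(\g)\neq 0$ for some $p,q\le -2$, then $\Sigma$ lies in a proper real algebraic subset of $X$. If $h^{p,q}(\g)\neq 0$ for some $p<q\le -2$, it lies in a proper complex algebraic subset.

\item If $r\ge 2$, every sheet of codimension one is Levi flat and lies in a real algebraic hypersurface. If $h^{p,q}(\g)\neq 0$ for some $p<q<0$, then $\Sigma$ has codimension at least two everywhere.

\item Suppose that $X$ is a curve of genus $g$ with $m$ punctures, where $g^2+m\ge 3$. For each $x_0\in X$, there are only finitely many $x\in X$ for which $\R\pi_1(X;x_0,x)/W_{-3}$ splits.

\end{enumerate}
\end{bigcorollary}

The locus where an integral variation splits over $\Z$ is algebraic, by a theorem of Brosnan, Pearlstein and Schnell \cite{bps}. Less is known about splitting over $\R$. Penacchio \cite{penacchio} stratified the base of a variation by the relative position of $F$ and $\Fbar$, and observed that the strata are in general only real subvarieties. Acu\~na, Akman and Kerr \cite{aak} proved that $\Sigma$ is finite for the variations attached to $K_2$ classes on tempered families of curves. Pakovich and Shparlinski \cite{ps} showed that two rational functions are simultaneously unimodular at only finitely many points unless both are quotients of Blaschke products in a third. Their exception is the simplest instance of the real structures in Theorem~\ref{thm:sheets}.

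\subsection{Overview}

Section~\ref{sec:split} describes the split points in an orbit of Hodge filtrations. Section~\ref{sec:monodromy} recalls that the period mapping takes values in a single orbit of the monodromy group. The split points have codimension $r$ in that orbit, so the problem is to show that the period mapping is transverse to them. The examples mentioned above are in Section~\ref{sec:unipotent}.

In Section~\ref{sec:double} we let $F$ and $\Fbar$ vary independently. This gives a variation over the product of $X$ with its complex conjugate. It already shows that $\Sigma$ is nowhere dense when $r>0$, by an argument that is valid over any complex manifold (Proposition~\ref{prop:analytic}). Transversality is established in Section~\ref{sec:transverse}, and the theorems are deduced from it in the remaining sections.

\subsection{A note to the reader}

Several of the methods are borrowed. Separating holomorphic from antiholomorphic variables is a classical device. It appears in \cite[Lem.~9.2]{hain:periods}, in \cite{penacchio}, and in Tamiozzo's work on real transcendence \cite{tamiozzo}. Lemma~\ref{lem:connection} is the argument by which Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{bcfn} prove their Ax--Schanuel theorem. That theorem requires the group to be ``sparse'', which can fail when there is no lattice (compare \cite[\S3]{bt}), so we use its proof and not its statement. For integral variations, the lower bound on the codimension in Theorem~\ref{thm:main} could also be obtained by applying the Ax--Schanuel theorem of Chiu \cite{chiu} and Gao--Klingler \cite{gk} to the variation of Section~\ref{sec:double}. The use of Griffiths transversality in Corollary~\ref{cor:main}(1) is modelled on its use for Hodge loci in \cite{bku}.

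\subsection{Conventions}

Base manifolds are connected. Admissibility is meant in the sense of \cite{sz,kashiwara}, and includes graded polarizability and quasi-unipotence of the local monodromy at infinity. The identity component of an algebraic group $G$ is $G^0$. A property holds at a {\em general} point of a real manifold if it holds on a dense open subset.

\section{Split mixed Hodge structures}
\label{sec:split}

Fix a finite dimensional real vector space $V$ with an increasing filtration $W$. Let $\Fl$ be the variety of decreasing filtrations of $V_\C$ with given dimensions. Its tangent space at $F$ is $\End V_\C/F^0\End V$. We write $a\cdot F$ for the tangent vector determined by $a\in\End V_\C$.

Suppose that $(W,F)$ is a MHS, with Hodge numbers $h^{p,q}$. Set
$$
V^{p,q} = F^p\cap\Fbar^q\cap W_{p+q}.
$$

\begin{lemma}
\label{lem:criterion}
The space $V^{p,q}$ injects into the $(p,q)$ part of $\Gr^W_{p+q}V$. The MHS is split if and only if $\dim V^{p,q}\ge h^{p,q}$ for all $p$ and $q$.
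\end{lemma}

\begin{proof}
The first assertion holds because $F^p\cap\Fbar^q$ vanishes in $\Gr^W_k V$ when $k<p+q$. If all of these injections are bijective, their inverses define a real bijection $\Gr^W_\bullet V\to V$ that preserves both filtrations. It is therefore an isomorphism of MHS. The converse is clear.
\end{proof}

These are determinantal conditions on $(F,\Fbar)$. So the split locus of a variation is a closed real analytic subvariety of its base.

For the rest of this section $F$ is split. Then $\End V$ is split, as are all of its sub MHS. Denote the projection of $a\in\End V_\C$ onto $\bigoplus_{p,q<0}(\End V)^{p,q}$ by $a_L$. This projection commutes with conjugation, and its kernel is $F^0+\Fbar^0$. So there are well defined maps
\begin{align*}
\mu &: T_F\Fl \to L(\End V), & \mu(a) &= \Im a_L, \\
\nu &: T_{(F,\Fbar)}(\Fl\times\Fl) \to L(\End V)_\C, & \nu(a,b) &= (a_L-b_L)/2i.
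\end{align*}
The first is real linear, the second is complex linear, and $\nu(a,\bar a)=\mu(a)$. If $\g$ is a sub MHS of $W_0\End V$, then $\mu$ induces an isomorphism
\begin{equation}
\label{eqn:ext}
\Ext^1_\MHS(\R,\g) = \g_\C/(\g_\R+F^0\g) \cong L(\g).
\end{equation}

The next lemma is the uniqueness of Deligne's $\delta$ splitting \cite[Prop.~2.20]{cks}. We include the short proof.

\begin{lemma}
\label{lem:delta}
If $\lambda\in L(\End V)$, the MHS $(W,e^{i\lambda}F)$ is split only when $\lambda=0$.
\end{lemma}

\begin{proof}
Suppose that it is split and that $v\in V^{p,q}$. There is a vector $w$ in $e^{i\lambda}F^p\cap e^{-i\lambda}\Fbar^q$ that is congruent to $v$ modulo $W_{p+q-1}$. Set $w_1=e^{-i\lambda}w$ and $w_2=e^{i\lambda}w$. Since $w_1-v\in F^p\cap W_{p+q-1}$, each of its components has second index less than $q$. The same is then true of $w_2-v=e^{2i\lambda}w_1-v$. But this vector lies in $\Fbar^q$, so $w_2=v$. By symmetry $w_1=v$. Thus $e^{2i\lambda}=1$, and the nilpotent endomorphism $\lambda$ vanishes.
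\end{proof}

\begin{proposition}
\label{prop:local}
Suppose that $\fk$ is a real Lie subalgebra of $W_0\End V_\C$ that is stable under conjugation and under taking $(p,q)$ components. Suppose that $N$ is a real analytic submanifold of $\Fl$ through $F$ that is stable under $\exp\fk$ and has tangent space $\fk\cdot F$ at $F$. Then, near $F$, the split MHS in $N$ form a real analytic submanifold of codimension $\dim\mu(\fk)$. Its tangent space at $F$ is the kernel of $\mu$ on $T_FN$.
\end{proposition}

\begin{proof}
Set $\fk'=\fk\cap\End V_\R$. The hypotheses imply that $i\mu(\fk)\subseteq\fk$. Consider
$$
\fk'\times\mu(\fk)\to N,\qquad (a,\lambda)\mapsto e^a e^{i\lambda}F.
$$
This is a submersion at the origin. To see this, suppose that $b\in\fk$ has type $(p,q)$. If $p\ge 0$, then $b\cdot F=0$. If $p<0\le q$, then $b\cdot F=(b+\bar b)\cdot F$. If $p,q<0$, then $b=\Re b+i\mu(b)$.

Since $e^a$ is real and preserves $W$, Lemma~\ref{lem:delta} shows that the inverse image of the set of split MHS is $\fk'\times\{0\}$. The first assertion follows from the local form of a submersion. The second follows as $\mu(a+i\lambda)=\lambda$.
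\end{proof}

Denote by $A$ the orbit of $(F,\Fbar)$ under the diagonal action of $\GL(V_\C)$ on $\Fl\times\Fl$. Like every orbit of an algebraic group, it is smooth and is open in its Zariski closure $\Abar$.

\begin{lemma}
\label{lem:A}
If $F'$ is split and has the same Hodge numbers as $F$, then $(F',\Fbar')\in A$. The map $\nu$ vanishes on $T_{(F,\Fbar)}A$.
\end{lemma}

\begin{proof}
Some element of $\GL(V_\C)$ takes the bigrading of $F$ to that of $F'$. The tangent vectors to $A$ are represented by the pairs $(a,a)$.
\end{proof}

\section{The monodromy Lie algebra}
\label{sec:monodromy}

Suppose that $\bV$ is an admissible variation of real MHS over a quasi-projective manifold $X$. We will use four standard facts.
\begin{enumerate}

\item[(a)] Admissibility is preserved by direct sums, tensor products, duals and pullbacks \cite{sz,kashiwara}.

\item[(b)] Near a point of a normal crossing boundary divisor, and after a ramified covering that makes the local monodromy unipotent, the Hodge bundles extend to subbundles of the canonical extension (\cite{kashiwara}, \cite[\S4]{bbkt}). So they are algebraic for the algebraic structure in which the connection has regular singularities. So are all flat sections and flat subbundles \cite{deligne:ode}.

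\item[(c)] The global flat sections form a constant sub variation of MHS. This is the theorem of the fixed part \cite[Prop.~4.19]{sz}; the general case reduces to that of curves.

\item[(d)] A rank one complex local subsystem of a polarizable variation of Hodge structure underlies a polarizable complex variation, and is therefore unitary \cite[\S1]{deligne:finitude}.

\end{enumerate}

Fix a base point, and let $V$ be the fiber over it. Let $G\subseteq\GL(V)$ be the Zariski closure of the monodromy group $\G$. Its Lie algebra $\g$ lies in $W_0\End V$. Parallel transport defines the period mapping $\varphi$ from the universal covering of $X$ to $\Fl$. We use the same letter for its local branches.

The following is the real form of results of Andr\'e \cite{andre}.

\begin{lemma}
\label{lem:orbit}
\leavevmode
\begin{enumerate}

\item The group $G$ is the stabilizer of a vector $t$ in a finite sum $T$ of spaces $V^{\otimes j}\otimes (V^\vee)^{\otimes k}$.

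\item The Lie algebras $\g_x$ form a sub variation of MHS of $\End\bV$.

\item The image of $\varphi$ lies in a single orbit $D$ of $G^0(\C)$. The image of $d\varphi_x$ lies in $F^{-1}\g_x/F^0\g_x$.

\item If $r(\bV)=0$, the image of $\varphi$ lies in a single orbit of $G(\R)$.

\end{enumerate}
\end{lemma}

\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of a real line in such a space. This line defines a local subsystem of a weight graded quotient of the corresponding variation. By (d), $\G$ acts on it by $\pm1$. Take $t$ to be the tensor square of a generator. This proves (1).

Let $\bT$ be the variation with fiber $T$. By (c), $T^\G$ is a constant sub variation of it. By (1), $\g$ is the kernel of the morphism of variations
$$
\End\bV\to\Hom(T^\G,\bT).
$$
This proves (2).

Suppose that $F(s)$ is the image under $\varphi$ of a smooth path, and write its derivative at a given $s$ as $\xi\cdot F(s)$. Since $F^pT^\G$ is constant and lies in $F^p(s)T$ for all $s$, the endomorphism $\xi$ maps it into $F^p(s)T$. So the image of $\xi$ under the morphism above lies in $F^0$. By strictness, $\xi\in\g_\C+F^0\End V$. Since $\dim F^0\g$ is constant, we can write the derivative of $F(s)$ as $a(s)\cdot F(s)$, where $a(s)\in\g_\C$ is smooth in $s$. Then $F(s)=g(s)F(0)$, where $g'=ag$ and $g(0)=1$. Together with Griffiths transversality, this proves (3).

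If $r(\bV)=0$, then the complexification of each weight graded quotient of $\g$ is the sum of its real points and its $F^0$. Induction on the weight gives $\g_\C=\g_\R+F^0\g$. So $a(s)$ can be chosen to be real, which proves (4).
\end{proof}

For $x\in\Sigma$, define the real linear map
$$
\kappa_x = \mu\circ d\varphi_x : T_xX\to L(\g_x).
$$
Its target has dimension $r(\bV)$. Denote by $\Sigma'$ the set of $x\in\Sigma$ at which it is not surjective.

\begin{lemma}
\label{lem:cells}
The sets $\Sigma$ and $\Sigma'$ are definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. Each is a finite disjoint union of connected real analytic submanifolds of $X$, which we call cells.
\end{lemma}

\begin{proof}
In the local coverings in (b), we have
$$
\varphi(z)=\exp\Big(\sum_j\frac{\log z_j}{2\pi i}N_j\Big)\varphi_0(z),
$$
where the $N_j$ are commuting nilpotent endomorphisms and $\varphi_0$ is holomorphic on a polydisk. After shrinking the polydisk, this is definable on each product of sectors. Since a projective completion of $X$ is compact, $X$ is covered by finitely many definable open sets on each of which a branch of $\varphi$ is definable. By Lemma~\ref{lem:criterion}, the split filtrations form a semi-algebraic set, on which the bigrading varies semi-algebraically. Derivatives of definable maps are definable. This proves the first assertion. The second is analytic cell decomposition \cite{vdm}.
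\end{proof}

\section{Unipotent variations}
\label{sec:unipotent}

When $\bV$ is unipotent, $\g$ is a quotient, as a MHS, of the real Lie algebra $\p$ of the unipotent completion of $\pi_1(X)$ \cite{hain-zucker}. So $\Gr^W_\bullet\g_\C$ is generated by elements of types $(-1,0)$, $(0,-1)$ and $(-1,-1)$. If $h^{-1,-1}(\g)=0$, the generators of the first type commute with those of the second, and only the types $(-k,0)$ and $(0,-k)$ occur. Thus a unipotent variation of any length has $r>0$ if and only if $h^{-1,-1}(\g)>0$.

\subsection{Path torsors of curves}
\label{sec:paths}

Suppose that $X$ is a curve of genus $g\ge1$ with $m$ punctures. Let $\sH$ be the first real homology of its smooth completion and $\theta\in\Lambda^2\sH$ the class of the intersection form. The canonical biextension has fiber $\R\pi_1(X;x_0,x)/W_{-3}$ over $x$. Its monodromy Lie algebra is $\g=\p/W_{-3}$, which acts by multiplication. By \cite[\S7]{hain:periods}, $\Gr^W_{-1}\g=\sH$ and
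$$
\Gr^W_{-2}\g\cong
\begin{cases}
\Lambda^2\sH/\R\theta & m=0,\\
\Lambda^2\sH\oplus\R(1)^{m-1} & m>0.
\end{cases}
$$
The bracket is the wedge product. Hence $r=g^2+m-1$.

\begin{example}
\label{ex:nonabelian}
Take $m=0$ and $g\ge2$. The $W_{-2}$ of the canonical biextension is the constant real Hodge structure $\sH^{\otimes2}/\R\theta$. Let $\bV$ be the quotient of the biextension by the summand of type $(-1,-1)$ of this Hodge structure. Then $\End\bV$ has no Hodge types $(p,q)$ with $p,q<0$, and every fiber splits \cite[Cor.~2.2]{hain:periods}. The monodromy is not abelian, because the bracket of two independent elements of $\sH^{-1,0}$ has type $(-2,0)$ and still acts non-trivially.
\end{example}

\subsection{Kummer variations}

Suppose that $f_1,\dots,f_k$ are units on $X$ that are multiplicatively independent modulo constants, and that $K$ is a subspace of $\R^k$. The functions $\log f_j$ define an admissible extension of $\R$ by $\R(1)\otimes(\R^k/K)$. It has $r=k-\dim K$ and
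$$
\Sigma=\{x : (\log|f_1(x)|,\dots,\log|f_k(x)|)\in K\}.
$$
A constant summand of weight $-1$ can be added without changing $r$ or $\Sigma$.

\begin{example}
Suppose that $0<r<2n$. Take $X=(\C-\{0,1\})^n$ and the $2n$ units $z_j$, $1-z_j$. Choose $K$ of codimension $r$ and contained in no rational hyperplane. The polynomial map $(|z_j|^2,|1-z_j|^2):X\to\R^{2n}$ is a local diffeomorphism at the point where all $z_j$ equal $e^{i\pi/3}$. So the image of $\Sigma$ contains a neighbourhood of the identity in $\exp K$. Distinct monomials restrict to distinct characters of $K$, so no non-zero polynomial vanishes on this image. The image of a proper real algebraic subset of $X$ is semi-algebraic of dimension less than $2n$, and does satisfy a polynomial equation. Hence $\Sigma$ lies in no such subset.
\end{example}

\begin{example}
Choose distinct points $a_1,\dots,a_r$ of the open unit disk. Take $f_j=(z-a_j)/(1-\bar a_jz)$ on the complement in $\C$ of their zeros and poles, and $K=0$. Then $r(\bV)=r$, while $\Sigma$ is the unit circle.
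\end{example}

\section{The double of a variation}
\label{sec:double}

Denote the complex conjugate of a complex manifold $X$ by $X^c$. We identify $X$ with the diagonal of $X\times X^c$. It is the fixed locus of the antiholomorphic involution $\tau(x,y)=(y,x)$. A closed complex analytic subset of $X\times X^c$ that contains a non-empty open subset of $X$ is all of $X\times X^c$.

Replacing $F$ by $\Fbar$ turns a variation $\bV$ over $X$ into a variation $\bV^c$ over $X^c$, with the same local system and weight filtration. The {\em double} of $\bV$ is the direct sum of the pullbacks of $\bV$ and $\bV^c$ to $X\times X^c$. Its monodromy group is $\G\times\G$ and its period mapping is
$$
\Phi(x,y)=\big(\varphi(x),\overline{\varphi(y)}\big)\in\Fl\times\Fl.
$$
The admissibility conditions are invariant under conjugation, so the double of an admissible variation is admissible.

\subsection{Arbitrary complex manifolds}

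The next result needs neither polarizations nor conditions at infinity.

\begin{proposition}
\label{prop:analytic}
Suppose that $\bV$ is a variation of real MHS over a complex manifold $X$. If $\Sigma$ has an interior point, then $\Sigma=X$ and
$$
\g_x\subseteq F^0\End V_x+\Fbar^0\End V_x\quad\text{for all } x\in X.
$$
\end{proposition}

\begin{proof}
Since $\Sigma$ is real analytic, it equals $X$. Let $\widetilde X$ be the universal covering. By Lemma~\ref{lem:A}, $\Phi$ maps the diagonal of $\widetilde X\times\widetilde X^c$ into $A$. It therefore maps all of $\widetilde X\times\widetilde X^c$ into $\Abar$. Set $F=\varphi(x)$. Then $(gF,\Fbar)\in\Abar$ for all $g\in\G$, and so for all $g\in G(\C)$. Differentiating at $g=1$ gives $\nu(a,0)=0$, that is $a_L=0$, for all $a\in\g_x$.
\end{proof}

\subsection{Real Zariski closures}
\label{sec:closures}

From now on $X$ is quasi-projective and $\bV$ is admissible. A {\em real algebraic subset} of $X$ is the intersection of $X$ with a Zariski closed subset of $X\times X^c$. In an affine chart it is defined by polynomials in the coordinates and their conjugates. Proper real algebraic subsets are nowhere dense, and a finite union of them is again one.

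Suppose that $S$ is a connected real analytic submanifold of $X$ that is contained in $\Sigma$. Let $\cZ$ be its Zariski closure in $X\times X^c$. Its {\em real Zariski closure} is $Z=\cZ\cap X$. By the identity theorem, $\cZ$ is irreducible and every non-empty open subset of $S$ is Zariski dense in it. In particular, a general point of $S$ avoids any given proper Zariski closed subset of $\cZ$.

Fix $x\in S\cap\cZ^\sm$ and set $F=\varphi(x)$. Since $\cZ$ is stable under $\tau$, the set $Z$ is a real analytic manifold near $x$, and $T_xZ$ is a real form of $T_x\cZ$. Let $H\subseteq G\times G$ be the Zariski closure of the monodromy group at $x$ of the restriction of the double to $\cZ^\sm$. Let $\h$ be its Lie algebra. Since $\tau$ fixes $x$, both are stable under the exchange of the two factors. By Lemma~\ref{lem:orbit}, $\h$ is a sub MHS of the split MHS $\g\oplus\g^c$, so that
\begin{equation}
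\label{eqn:types}
\h_\C=\bigoplus\h^{p,q},\qquad \h^{p,q}\subseteq\g^{p,q}\oplus\g^{q,p}.
\end{equation}
Set $O=H^0(\C)(F,\Fbar)$ and
$$
\fk=\{a\in\g_\C:(a,\bar a)\in\h_\C\},\qquad N=\{F'\in\Fl:(F',\Fbar')\in O\}.
$$

\begin{lemma}
\label{lem:k}
The map $a\mapsto(a,\bar a)$ identifies $\fk$ with a real form of $\h_\C$. The pair $(\fk,N)$ satisfies the hypotheses of Proposition~\ref{prop:local}. Near $x$, $\Phi$ maps $\cZ$ into $O$ and $\varphi$ maps $Z$ into $N$.
\end{lemma}

\begin{proof}
The antilinear involution $(a,b)\mapsto(\bar b,\bar a)$ preserves $\h_\C$, and $\fk$ corresponds to its fixed points. Since $\h$ is real, $\fk$ is stable under conjugation. By (\ref{eqn:types}), the $(p,q)$ component of $(a,\bar a)$ is $(a^{p,q},\overline{a^{p,q}})$. So $\fk$ is stable under taking components.

The antiholomorphic involution $(F',F'')\mapsto(\Fbar'',\Fbar')$ preserves the complex manifold $O$, and $N$ corresponds to its fixed locus. So $N$ is a real analytic submanifold, and it is stable under $\exp\fk$. Averaging a representative of a fixed tangent vector over the involution shows that $T_FN=\fk\cdot F$. The last assertion is Lemma~\ref{lem:orbit}(3) for the double over $\cZ^\sm$.
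\end{proof}

\section{Transversality of period mappings}
\label{sec:transverse}

Both theorems will be deduced from the following result. We keep the notation of Section~\ref{sec:closures}.

\begin{theorem}
\label{thm:transverse}
If $S\subseteq\Sigma$ is a connected real analytic submanifold of $X$ with real Zariski closure $Z$, then $\kappa_x(T_xZ)=\mu(\fk)$ at a general point $x$ of $S$.
\end{theorem}

By Proposition~\ref{prop:local}, this says that $\varphi:Z\to N$ is transverse at $x$ to the submanifold of split MHS.

\subsection{Zariski dense submanifolds}

Suppose that $\bE$ is an admissible variation of real MHS over a quasi-projective manifold $B$. Suppose that $S$ is a connected real analytic submanifold of $B$ that is Zariski dense and lies in a simply connected open set $U$. Identify the fibers over $U$ with one vector space $E$ by parallel transport $u_b:E_b\to E$. Denote the period mapping on $U$ by $\Phi$, the Zariski closure of the monodromy group by $H$, and its Lie algebra by $\h$. Let $t$ be a flat tensor with stabilizer $H$.

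Let $P$ be the set of pairs $(b,g)$, where $b\in B$ and $g:E_{b,\C}\to E_\C$ is an isomorphism that takes $t_b$ to $t$. It is an algebraic variety by (b). Over $U$ it has the section $e(b)=(b,u_b)$ and carries the holomorphic function
$$
c(b,g)=g\,u_b^{-1}\in H(\C).
$$
This function can be continued along every path in $P$. Continuation around a loop multiplies it on the right by the monodromy of the image of the loop in $B$, or its inverse, according to convention. So $\w=dc\,c^{-1}$ is a single valued 1-form on $P$, with values in $\h_\C$, that satisfies $d\w=\w\wedge\w$. It is algebraic: in an algebraic frame with connection matrix $\Theta$ we have $du=u\Theta$, so that $\w=dg\,g^{-1}-g\Theta g^{-1}$.

Let $Q$ be the Zariski closure of $e(S)$ in $P$. It is irreducible and dominates $B$. Let $Q^\circ$ be the Zariski open set of smooth points of $Q$ at which $\w|_Q$ has maximal rank. Then $e(b)\in Q^\circ$ for general $b\in S$.

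\begin{lemma}[after \cite{bcfn}]
\label{lem:connection}
There is a Lie subalgebra $\fa$ of $\h_\C$ such that $\w(T_zQ)=\fa$ for all $z\in Q^\circ$. The smallest algebraic Lie subalgebra that contains $\fa$ is $\h_\C$.
\end{lemma}

\begin{proof}
Choose a point of $e(S)\cap Q^\circ$. Since $c$ has constant rank near it, $c$ maps a neighbourhood $Q_1$ of this point in $Q^\circ$ submersively onto a submanifold of $H(\C)$ through $1$. Let $\fa$ be the tangent space of that submanifold at $1$. As $c=1$ on $e(S)$, we have $\w(T_zQ)=\fa$ for all $z\in e(S)\cap Q_1$. These points are Zariski dense in $Q$, and $z\mapsto\w(T_zQ)$ is a morphism from $Q^\circ$ to a Grassmannian. So this morphism is constant. On $Q^\circ$ the form $\w\wedge\w=d\w$ then takes values in $\fa$, so that $\fa$ is a subalgebra.

Suppose that the Lie algebra of an algebraic subgroup $H'$ of $H(\C)$ contains $\fa$. The continuation of $c$ along a path in $Q^\circ$ that starts on $e(S)$ stays in $H'$. So $H'$ contains the monodromy of the image of $\pi_1(Q^\circ)$ in $\pi_1(B)$. This image has finite index, as $Q^\circ\to B$ is a dominant morphism of smooth connected varieties. Hence $H'\supseteq H^0(\C)$.
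\end{proof}

The subalgebra $\fa$ may be proper. Hodge theory shows that it nevertheless spans the tangent space of the orbit of the Hodge filtration.

\begin{lemma}
\label{lem:spans}
For every $b\in U$, we have $\h_\C=\fa+F^0\h_b$.
\end{lemma}

\begin{proof}
Deligne's bigrading of $E_b$ induces a bigrading $\h_\C=\bigoplus\h^{p,q}$. The subalgebra $\h^{0,0}\subseteq F^0\h_b$ is algebraic, being the Lie algebra of the stabilizer of the bigrading. So $\fc=[\h_\C,\h_\C]+\h^{0,0}$ is the Lie algebra of a connected normal algebraic subgroup of $H^0(\C)$ with commutative quotient \cite[\S7]{borel}. The elements of the other $\h^{p,q}$ are nilpotent. The quotient is therefore generated by unipotent elements, and is a vector group. It follows that every subspace of $\h_\C$ that contains $\fc$ is an algebraic subalgebra. Lemma~\ref{lem:connection} now gives $\fa+\fc=\h_\C$. Finally, a Lie algebra and its algebraic hull have the same commutator subalgebra \cite[Cor.~7.9]{borel}. So $[\h_\C,\h_\C]\subseteq\fa$, and $\fa+\h^{0,0}=\h_\C$.
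\end{proof}

\begin{proposition}
\label{prop:transverse}
Suppose that $A$ is a smooth, locally closed algebraic subvariety of the flag variety of $E_\C$ that contains $\Phi(S)$. Then, for general $b\in S$,
$$
\h_\C\cdot\Phi(b)\subseteq T_{\Phi(b)}A+d\Phi(T_bB).
$$
\end{proposition}

\begin{proof}
The map $f(b,g)=gF_b$ from $P$ to the flag variety is algebraic, because the Hodge bundles are. Over $U$ it is given by $f(b,g)=c(b,g)\Phi(b)$. It takes $e(S)$ into $A$, and so takes $Q$ into the Zariski closure of $A$, in which $A$ is open. Suppose that $e(b)\in Q^\circ$, and that $v\in T_{e(b)}Q$ has image $v_B$ in $T_bB$. Then
$$
df(v)=\w(v)\cdot\Phi(b)+d\Phi(v_B)
$$
lies in $T_{\Phi(b)}A$. So $\fa\cdot\Phi(b)$ lies in $T_{\Phi(b)}A+d\Phi(T_bB)$. By Lemma~\ref{lem:spans}, it equals $\h_\C\cdot\Phi(b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:transverse}}

Apply Proposition~\ref{prop:transverse} to the double of $\bV$ over $B=\cZ^\sm$, to each small connected open subset of $S\cap B$, and to the orbit $A$ of Lemma~\ref{lem:A}. Since $\nu$ kills the tangent space of $A$, we obtain
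$$
\nu(\h_\C)\subseteq\nu\big(d\Phi(T_x\cZ)\big)
$$
for general $x\in S$. The reverse inclusion holds as $\Phi$ maps $\cZ$ into $O$. Now $\fk$ is a real form of $\h_\C$, $T_xZ$ is a real form of $T_x\cZ$, and $\nu(a,\bar a)=\mu(a)$. So the two sides are the complexifications of the subspaces $\mu(\fk)$ and $\kappa_x(T_xZ)$ of $L(\g_x)$. These subspaces are therefore equal. \qed

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The elements of $G(\R)$ are real and preserve $W$. So the first assertion follows from Lemma~\ref{lem:orbit}(4).

Suppose that $r>0$. Then $L(\g_x)\neq0$ for all $x\in\Sigma$, and Proposition~\ref{prop:analytic} shows that $\Sigma$ is nowhere dense.

Let $S$ be a cell of $\Sigma'$. If $S$ were Zariski dense in $X\times X^c$, we would have $Z=X$, $\h=\g\oplus\g$ and $\fk=\g_\C$. By Theorem~\ref{thm:transverse}, $\kappa_x$ would then be surjective at a general point of $S$, contrary to the definition of $\Sigma'$. So the real Zariski closure of each cell is a proper subset of $X$. Let $R$ be the union of these finitely many closures.

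Suppose that $x\in\Sigma-R$. Apply Proposition~\ref{prop:local} with $\fk=\g_\C$ and $N=D$. Near $\varphi(x)$, the split MHS form a submanifold of $D$ of codimension $r$, and $\mu$ identifies its normal space with $L(\g_x)$. Since $\kappa_x$ is surjective, $\varphi$ is transverse to this submanifold at $x$. So $\Sigma$ is a real analytic submanifold of codimension $r$ near $x$, and $\kappa_x$ identifies its normal space with $L(\g_x)$. By (\ref{eqn:ext}), this is $\Ext^1_\MHS(\R,\g_x)$. \qed

\section{Proof of Theorem~\ref{thm:sheets}}
\label{sec:sheets}

\subsection{The Frobenius}

We again use the notation of Section~\ref{sec:closures}. In the next lemma $S$ need not be a sheet.

\begin{lemma}
\label{lem:goursat}
Suppose that $S$ is dense in the complex Zariski topology of $X$. Then $\n=\{a\in\g:(a,0)\in\h\}$ is an ideal and a sub MHS of $\g$. The quotient $\q=\g/\n$ has a Frobenius $\sigma$ such that
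$$
\h=\{(a,b)\in\g\oplus\g:[b]=\sigma[a]\},\qquad
\mu(\fk)=\{\lambda\in L(\g):\sigma[\lambda]=-[\lambda]\},
$$
where $[a]$ denotes the class of $a$ in $\q$. In particular, $\dim\mu(\fk)=r-\dim L(\q)^\sigma$.
\end{lemma}

\begin{proof}
The variety $\cZ$ dominates $X$ and $X^c$, so $\h$ projects onto both factors of $\g\oplus\g$. Since $\h$ is stable under their exchange, it meets each of them in $\n$. By Goursat's lemma, $\n$ is an ideal and $\h$ is the inverse image of the graph of an automorphism $\sigma$ of $\q$. The symmetry of $\h$ gives $\sigma^2=1$. By (\ref{eqn:types}), $\n$ is a sub MHS and $\sigma$ takes $\q^{p,q}$ to $\q^{q,p}$. Finally, an element $\lambda$ of $L(\g)$ lies in $\mu(\fk)$ if and only if $i\lambda\in\fk$, which means that $(\lambda,-\lambda)\in\h$.
\end{proof}

Let $J$ be the identity component of $\{g\in G:(g,1)\in H\}$. It is a normal algebraic subgroup of $G^0$ with Lie algebra $\n$. The quotient $D_\q=J(\C)\backslash D$ is a homogeneous variety whose tangent space at the image of $F$ is $\q_\C/F^0\q$. The {\em period mapping associated to $\q$} is the composite $\psi$ of $\varphi$ with $D\to D_\q$.

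\subsection{Completion of the proof}

Suppose that $S$ is a sheet. It has a non-empty open subset that is contained in one of the finitely many cells of $\Sigma$, and is therefore open in that cell. So $S$ has the same Zariski closures as the cell. This proves the finiteness statement.

For the remaining assertions we may replace $X$ by $Y^\sm$ and $S$ by a component of $S\cap Y^\sm$. Then Lemma~\ref{lem:goursat} applies. As the base point moves in $\cZ^\sm$, the quotients $\q$ form a variation of MHS. The derivative of $\varphi$ defines a map from the pullback of $TX$ to $\q_\C/F^0\q$, which is an algebraic map of vector bundles on $\cZ^\sm$ by (b). At a general point $x$ of $S$, this map has maximal rank, the projection $\cZ\to X$ is a submersion, and the conclusion of Theorem~\ref{thm:transverse} holds. Fix such a point and work with germs at it. The first two conditions imply that $\psi$ has constant rank, say $d$. So it is a submersion onto a complex submanifold $M$ of $D_\q$ of dimension $d$.

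Consider the complex submanifold
$$
\cC=\{(F',F'')\in D\times D^c:(F',\Fbar'')\in O\}.
$$
It is symmetric and is stable under $J(\C)\times J(\C)$. So it is the inverse image of a symmetric submanifold of $D_\q\times D_\q^c$. By Lemma~\ref{lem:goursat}, the tangent space of the latter is the graph of the antilinear automorphism $a\mapsto\overline{\sigma a}$ of $\q_\C/F^0\q$. It is thus locally the graph of an antiholomorphic map $\iota$ of $D_\q$ that fixes $\psi(x)$. By symmetry, $\iota$ is an involution.

Since $\Phi$ maps $\cZ$ into $O$, the germ of $\cZ$ lies in
$$
\cZ'=\{(y,y')\in X\times X^c:\psi(y')=\iota\psi(y)\}.
$$
As $\cZ\to X$ is a submersion, $\iota$ preserves $M$. It follows that $\cZ'$ is a complex submanifold of codimension $d$, and that
$$
Z'=\cZ'\cap X=\psi^{-1}(M^\iota)
$$
is a real analytic submanifold of $X$ of codimension $d$ which $\varphi$ maps into $N$.

Set $\rho=\dim\mu(\fk)$. The map $\varphi:Z\to N$ is transverse at $x$ to the submanifold of split MHS, which has codimension $\rho$. Since $Z\subseteq Z'$, so is $\varphi:Z'\to N$. Thus $\Sigma\cap Z$ has codimension $\rho$ in $Z$, and $\Sigma\cap Z'$ has codimension $\rho$ in $Z'$. Since $S$ is open in $\Sigma$, both intersections equal $S$ near $x$. So $Z$ and $Z'$ have the same dimension, and therefore $Z=Z'$ and $\cZ=\cZ'$ near $x$. In particular, each fiber of $\psi$ agrees locally with one of the algebraic sets $\cZ\cap(X\times\{y'\})$. This proves (1).

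The codimension of $S$ in $X$ is $d+\rho$, which gives (2) by Lemma~\ref{lem:goursat}. If $\q=0$, then $d=0$. If $d=0$, then $\cZ=X\times X^c$ and $Z=X$. If $Z=X$, then $\h=\g\oplus\g$ and $\q=0$. \qed

\section{Proof of Corollary~\ref{cor:main}}

(1) If $r\ge2\dim_\C X$, then $\Sigma-R$ is discrete and definable, and so is finite. We can add it to $R$.

By Lemma~\ref{lem:orbit}(3), the elements of the image of $\kappa_x$ have components only of types $(p,q)$ with $p=-1$ or $q=-1$. So if $h^{p,q}(\g)\neq0$ for some $p,q\le-2$, then $\Sigma=\Sigma'\subseteq R$. Suppose also that $p\neq q$ and that some cell $S$ of $\Sigma$ is dense in the complex Zariski topology. Since $\sigma$ exchanges $\q^{p,q}$ and $\q^{q,p}$, Lemma~\ref{lem:goursat} shows that $\mu(\fk)$ contains a non-zero element of $\g^{p,q}\oplus\g^{q,p}$. This contradicts Theorem~\ref{thm:transverse}. So the complex Zariski closures of the finitely many cells are proper.

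\smallskip

(2) Suppose that $r\ge2$ and that $S$ is a sheet of codimension one. Then $Y=X$, and Theorem~\ref{thm:sheets} gives
$$
1=\dim M+\big(r-\dim L(\q)^\sigma\big).
$$
Both terms are non-negative. If $\dim M=0$, then $\q=0$ and $r=1$, which is excluded. So $\dim M=1$ and
\begin{equation}
\label{eqn:trivial}
L(\g)\to L(\q)\text{ is an isomorphism and $\sigma$ acts trivially on } L(\q).
\end{equation}
Near a general point, $S$ coincides with $Z$ and is the inverse image of a real curve under a holomorphic submersion. So it is Levi flat. Since $\sigma$ exchanges $\q^{p,q}$ and $\q^{q,p}$, condition (\ref{eqn:trivial}) forces $h^{p,q}(\g)=0$ whenever $p<q<0$. If one of these numbers is non-zero, then $r\ge2$ and there is no sheet of codimension one. The last assertion follows because, by o-minimality, a cell of $\Sigma$ of maximal dimension contains a sheet.

\smallskip

(3) If $g=0$, then $X=\C-\{a_1,\dots,a_{m-1}\}$ and the biextension is the Kummer variation of the units $(x-a_j)/(x_0-a_j)$. As $m\ge3$, its split locus lies on two circles with distinct centers.

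Suppose that $g\ge1$, so that $r=g^2+m-1\ge2$. If $\Sigma$ is infinite, it has a sheet of codimension one, and (\ref{eqn:trivial}) holds at a general point of that sheet. There $\g$ is split, and so is the graded Lie algebra described in Section~\ref{sec:paths}. For each non-zero $u\in\g^{-1,0}$, the element $[u,\bar u]=u\wedge\bar u$ of $L(\g)_\C$ is non-zero. Indeed, if $m=0$, then $g\ge2$ and $\theta$ is not decomposable. So (\ref{eqn:trivial}) implies that $\g^{-1,0}\to\q^{-1,0}$ is an isomorphism. The antilinear involution $u\mapsto\overline{\sigma u}$ of $\q^{-1,0}$ has a non-zero fixed vector $u$. Then
$$
\sigma[u,\bar u]=[\bar u,u]=-[u,\bar u]\neq0,
$$
which contradicts (\ref{eqn:trivial}). \qed

\end{document}
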